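# Dynamic entanglement in oscillating molecules at arbitrarily high temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** An oscillating two-spin molecule can be entangled again and again in a bath that is too hot for static entanglement, provided its level splitting is comparable to the thermal energy. We prove that larger molecules do not need this proviso. A long enough uniform Ising chain, with couplings bounded by $B$ and a heat bath on every spin, shows recurrent entanglement at any finite temperature. Its state can even be almost perfectly distinguishable from every separable state. For slow oscillations the critical temperature of $N$ spins is of order $B\ln N$. For pulsed motion at a noise rate $\gamma$, long chains stay recurrently entangled up to a temperature of order $B\sqrt{B/\gamma}$. We also find the exact optimal concurrence of a spin pair over all molecules of spectral width $W$ and all motions. The critical temperature is $2^{N-1}W/\ln 3$, compared with $W/\ln 3$ at rest.

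---

How hot an environment can entanglement tolerate? In equilibrium the answer is discouraging. Above a temperature that does not depend on the number of spins, the Gibbs state of a local Hamiltonian is a mixture of product states [1], and sharp thresholds are now known [2]. In chains, thermal entanglement is bounded at every positive temperature [3]. Exceptions arise when a strong symmetry restricts the action of the bath [4].

Molecules in living matter, however, are driven. Cai, Popescu and Briegel [5] showed numerically that two spins on an oscillating backbone become entangled in every cycle, although each static configuration has a separable thermal state. The effect survives other noise models and irregular motion [6]. It has a critical temperature of its own, because it relies on a splitting that polarizes the spins appreciably. No optimum was determined.

Higher temperatures have since been reached with additional resources. Parametrically driven oscillators stay entangled in a hot bath, but their energy grows without bound [7]. An arbitrary global unitary, applied once to many thermal qubits, can entangle them at any temperature [8]. Purpose-built circuits can use the noise as a refrigerator [9]. Here we show that the Hamiltonian and the baths of Ref. [5], extended to a uniform chain, already suffice. We then determine the best that any molecule can do in those baths.

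We set $\hbar=k_B=1$ and write $X_\alpha,Y_\alpha,Z_\alpha$ for Pauli operators. The chain has the Hamiltonian

$$H(t)=\sum_{\alpha=1}^{N-1}J_\alpha(t)X_\alpha X_{\alpha+1}+\sum_{\alpha=1}^{N}B_\alpha(t)Z_\alpha,\qquad |J_\alpha|,|B_\alpha|\le B, \tag{1}$$

and evolves according to

$$\dot\rho=-i[H(t),\rho]+\mathcal D\rho,\qquad \mathcal D\rho=\sum_\mu\big(2L_\mu\rho L_\mu^\dagger-\{L_\mu^\dagger L_\mu,\rho\}\big). \tag{2}$$

We use both environments of Ref. [5]. For slow motion, each spin couples through $X_\alpha$ to its own *Ohmic bath*:

$$L_{\alpha,\omega}=\Gamma_\omega^{1/2}\sum_{\epsilon'-\epsilon=\omega}\Pi_\epsilon X_\alpha\Pi_{\epsilon'},\qquad \Gamma_\omega=\frac{\kappa\omega}{1-e^{-\omega/T}},\quad\Gamma_0=\kappa T, \tag{3}$$

where the $\Pi_\epsilon$ are the spectral projectors of $H(t)$. For fast motion we use the *spin gas*, with $L=\sqrt{\gamma(1\mp m)/2}\,\sigma_\pm^{(\alpha)}$ and $m=\tanh(B/T)$.

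In the *open configuration*, $J_\alpha=0$ and $B_\alpha=B$. There both environments drive every spin to $\tau=(1-mZ)/2$. A cycle consists of a rest of duration $t_r$ in the open configuration, a stroke of duration $t_s$, and a return.

A *cut* divides the chain into a left and a right segment. For $T\ge3.1B$, every Gibbs state of (1) is separable across every cut, whatever the value of $N$ (see Supplementary Information). At a higher temperature, also independent of $N$, it is fully separable [1].

Our question is therefore: *is there a temperature above which motion, too, fails to produce entanglement?* For long chains there is not.

The reason can be seen in the fermionic description of (1). A thermal spin is a pair of Majorana operators with correlation $m$. The stroke spreads these pairs over the chain without weakening them. A separable state can carry a total Majorana correlation of at most one across a cut, because the operators on each side anticommute. Many weak pairs can exceed this budget together. A hot Gibbs state cannot, since its correlations are short-ranged and only a few pairs cross the cut.

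To quantify this, call a cycle *ideal* if the reset is complete and the stroke is noiseless. Let $m\Lambda$ be the trace norm of the matrix of Majorana correlations across the cut at the end of the stroke. The number $\Lambda$ depends only on the motion. We prove

$$\Lambda\tanh(B/T)>1\ \Rightarrow\ \text{entangled},\qquad \Lambda\,(e^{2B/T}-1)\le2\ln2\ \Rightarrow\ \text{separable}. \tag{4}$$

Let $T_c$ be the supremum of the temperatures at which this state is entangled. For large $\Lambda$, it lies between $B\Lambda$ and $B\Lambda/\ln2$ to leading order.

**Result 1 (slow oscillation).** *Let $N$ be even, use the Ohmic baths, keep $B_\alpha=B$, and raise a uniform coupling $J$ smoothly from $0$ to $B$. Suppose that*

$$\tanh(B/T)\,\ln(2N+1)>\pi. \tag{5}$$

*Choose $t_s$ large, then $\kappa$ small, then $t_r$ large. The two halves are then entangled at the end of every stroke, for any initial state. For any $T<\infty$ and $\eta>0$, and all large enough even $N$, the same choices put the state at trace distance at least $1-\eta$ from every separable state.*

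*In the ideal adiabatic cycle, $\Lambda=\pi^{-1}\ln N+O(1)$, so $T_c$ is of order $B\ln N$.*

The conditions on $t_s$, $\kappa$ and $t_r$ are those of Ref. [5]: the approach is adiabatic but faster than relaxation, and the molecule rests long enough to be reset. The logarithm has the same origin as the entanglement entropy of a critical ground state [10]. Here it sets the temperature that the entanglement survives.

Tuning individual couplings brings no gain at a given gap. Every adiabatic stroke within the family (1) that ends with excitation gap $2\Delta$ obeys

$$\Lambda\le\frac{2+\ln(4B/\Delta)}{\pi}. \tag{6}$$

The uniform critical chain attains this bound up to an additive constant.

Faster motion needs far fewer spins. Take an even number $\ell$ and apply $\ell-1$ pulses, each of duration $\pi/(4B)$. They alternate between the *closed configuration* ($J_\alpha=B$, $B_\alpha=0$) and the open one, starting with the closed one. At zero temperature and without noise, this sequence is known to generate maximal block entanglement [11].

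**Result 2 (pulsed oscillation).** *In the spin gas, let*

$$\ell\ge\frac2m,\qquad \gamma\le\frac{B}{16\ell^2},\qquad t_r\ge\frac1\gamma\ln\frac{80\ell}{m}. \tag{7}$$

*For every $N\ge\ell$ and any initial state, each stroke ends in a state that is entangled across every cut with at least $\ell/2$ spins on either side.*

The tolerated noise does not depend on the length of the chain. With the smallest admissible $\ell$, it suffices that $\tanh(B/T)\ge16\sqrt{\gamma/B}$. In the ideal cycle, the choice $\ell=N$ gives $\Lambda=N$ at the middle cut, the largest value that any stroke of the form (1) can give.

The entanglement in these results is shared by many spins. We now ask for the concurrence [12] of two given spins, as Ref. [5] did, and allow any Hamiltonian. Some energy scale must be fixed, and we bound the spectral width, $\epsilon_{\max}(t)-\epsilon_{\min}(t)\le W$.

**Result 3 (exact optimum).** *Let a molecule of $N\ge2$ spins and width at most $W$ evolve under (2) and (3), starting from its Gibbs state. Whatever the motion, the concurrence of spins 1 and 2 never exceeds*

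$$C_N=\max\Big\{0,\ \frac{1-3Q^2}{(1+Q)(1+Q^2)}\Big\},\qquad Q=e^{-2^{N-2}W/T}. \tag{8}$$

*The bound is tight. For every $\eta>0$ and suitably small $\kappa$, there is an adiabatic back-and-forth motion of one coordinate, without level crossings, whose unique asymptotic cycle reaches concurrence at least $C_N-\eta$.*

At rest, the best concurrence is $\max\{0,(1-3q)/(1+3q)\}$ with $q=e^{-W/T}$. The optimal critical temperatures of the pair are therefore

$$T_c^{\rm static}=\frac{W}{\ln3},\qquad T_c^{\rm dynamic}=2^{N-1}\,\frac{W}{\ln3}. \tag{9}$$

Motion exactly doubles the optimal critical temperature of a two-spin molecule, and each further spin doubles it again. One thermalization followed by a unitary stroke obeys the static bound. This includes the ideal cycle of Ref. [5] and the pair entanglement in the setting of Ref. [8].

The optimal molecule instead pauses in several configurations, each of which exposes a single transition to the bath. The populations approach a geometric distribution. This distribution is known as the limit of algorithmic cooling [13] and of cooling with a machine of bounded gap [14], and related majorization bounds hold for switchable baths [15]. We show that it is reached with fixed local Ohmic baths and adiabatic motion alone, and that it gives the exact optimum for dynamic entanglement.

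To illustrate, take $W=T$, about $25$ meV at room temperature. No static molecule of this width contains an entangled pair, whereas $C_2\approx0.38$ and $C_4\approx0.98$. For the pulsed chain at $T=10B$, it suffices to have 22 spins and $\gamma\le1.2\times10^{-4}B$. That protocol uses only global Ising and field pulses, and its witness is a sum of $\ell$ commuting Pauli strings, which makes it a candidate for simulation with trapped ions.

These results concern the master equation (2). Their conditions on relaxation are demanding, and we do not claim that biomolecules meet them. For $N>2$, the optimum in Result 3 uses many-body interactions and $2^N-1$ resting configurations. We do not claim that the chain entanglement is distillable. Our static bounds concern Gibbs states, which are the stationary states of the Ohmic model but not, in general, of the spin gas.

## Supplementary Information

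**Methods.—** We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Hilbert–Schmidt norms. Trace distance means $\frac12\|\rho-\rho'\|_1$. Besides Wick's theorem, we use three known facts.

1. *Adiabatic theorem* [16]. Suppose a group of eigenvalues of a smooth Hermitian matrix family stays separated from the rest. Evolution along the family in time $t_s$ then carries the initial spectral projector to the final one, with error $O(1/t_s)$.
2. *Uhlmann's theorem.* If the spectrum of $\rho$ is majorized by that of $\rho'$, then $\rho$ is a mixture of unitary conjugates of $\rho'$.
3. Concurrence is convex [12]. Its maximum over two-qubit states with eigenvalues $\mu_1\ge\dots\ge\mu_4$ is $\max\{0,\mu_1-\mu_3-2\sqrt{\mu_2\mu_4}\}$ [17].

**Majorana description of the chain.—** Define

$$c_{2\alpha-1}=Z_1\cdots Z_{\alpha-1}X_\alpha,\qquad c_{2\alpha}=Z_1\cdots Z_{\alpha-1}Y_\alpha .$$

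Then $H=-\frac i2\sum_{pq}h_{pq}c_pc_q$, where $h$ is real, antisymmetric and tridiagonal, with $h_{2\alpha-1,2\alpha}=B_\alpha$ and $h_{2\alpha,2\alpha+1}=J_\alpha$. In particular $\|h\|\le2B$. Without noise, the Heisenberg operators are $c(t)=O(t)c$, where $O$ is orthogonal and $\dot O=-2hO$.

Let $G_{pq}=\langle ic_pc_q\rangle$ for $p\ne q$, and $G_{pp}=0$. Let $\Omega_0$ be the matrix $h/B$ of the open configuration. The state $\tau^{\otimes N}$ has $G=m\Omega_0$. An ideal cycle therefore ends in

$$\rho\propto\exp\Big(\frac{iB}{2T}\sum_{pq}\Omega_{pq}c_pc_q\Big),\qquad G=m\Omega,\qquad \Omega=O\Omega_0O^{\mathsf T},\qquad\|\Omega\|=1. \tag{S1}$$

Cut the chain after spin $n$, and let a subscript $LR$ denote the block $p\le2n<q$. Define

$$\Lambda=\|\Omega_{LR}\|_1,\qquad S=\|\Omega_{LR}\|_2^2 .$$

At the middle cut the block is $N\times N$, so $\Lambda\le N$.

Put $P_L=Z_1\cdots Z_n$. For $q>2n$ we have $c_q=P_L\otimes b_q$, with $b_q$ acting on the right segment. For $p\le 2n$ put $a_p=ic_pP_L$. Then

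$$ic_pc_q=a_p\otimes b_q .$$

The $a_p$ are Hermitian, square to one and anticommute. The same holds for the $b_q$.

**Detecting the entanglement.—** We use a standard property of such families [18]: their expectation values $u_p=\langle a_p\rangle$ satisfy $|u|\le1$. Indeed, $(\sum u_pa_p)^2=|u|^2$, so $|u|^2=\langle\sum u_pa_p\rangle\le|u|$.

A product state thus has $G_{LR}=uv^{\mathsf T}$ with $|u|,|v|\le1$. By convexity, every separable state obeys

$$\|G_{LR}\|_1\le1. \tag{S2}$$

This proves the first half of (4).

To bound the distance from separable states, consider

$$M=\sum_{p\le2n<q}\Omega_{pq}\,a_p\otimes b_q=\sum_js_j\,a'_j\otimes b'_j .$$

The second form is a singular value decomposition, so $\sum_j s_j^2=S$. The primed operators obey the same algebra as the unprimed ones.

In a product state,

$$\langle M^2\rangle=S+\sum_{j\ne k}s_js_k\langle a'_ja'_k\rangle\langle b'_jb'_k\rangle .$$

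For fixed $j$, the operators $ia'_ja'_k$ with $k\ne j$ anticommute, so $\sum_{k\ne j}|\langle a'_ja'_k\rangle|^2\le1$. The same holds for $b'$. By Cauchy–Schwarz the double sum is at most $S$. Hence $\langle M^2\rangle\le2S$ in every separable state.

In the state (S1), $\langle M\rangle=mS$. Write $M=\frac i2\sum_{pq} A_{pq}c_pc_q$ with $A$ antisymmetric, so that $\|A\|_2^2=2S$. Wick's theorem gives

$$\operatorname{Var}M=\tfrac12\big[\|A\|_2^2+\operatorname{Tr}(A^{\mathsf T}GAG)\big]\le2S .$$

Now measure $M$. By Chebyshev's inequality, an outcome of at least $mS/2$ has probability at least $1-8/(m^2S)$ in (S1). By Markov's inequality for $M^2$, it has probability at most $8/(m^2S)$ in any separable state $\rho'$. Therefore

$$\tfrac12\|\rho-\rho'\|_1\ge1-\frac{16}{m^2S}. \tag{S3}$$

**Separability and static states.—** Let $K=\frac i2\sum_{pq} k_{pq}c_pc_q$, with $k$ real antisymmetric and $\|k\|\le x$. We show that $e^K$ is separable across the cut if

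$$\|k_{LR}\|_1\,\frac{e^{2x}-1}{2x}\le\ln2. \tag{S4}$$

The argument is an expansion around the identity, in the spirit of Refs. [1,19].

Split $K=K_0+V$, where $K_0$ comes from the block-diagonal part $k_0$ of $k$. By a singular value decomposition, $V=\sum_jv_j\,a'_j\otimes b'_j$ with $v_j\ge0$ and $\sum_j v_j=\|k_{LR}\|_1$. The Hermitian operator $E=e^{-K_0/2}e^Ke^{-K_0/2}$ is the ordered exponential of $e^{-sK_0}Ve^{sK_0}$ over $|s|\le\frac12$.

Conjugation by $e^{sK_0}$ multiplies the real unit coefficient vector of $a'_j$ or $b'_j$ by $e^{\pm2isk_0}$. The real and imaginary parts of the resulting vector have lengths at most $\cosh 2sx$ and $|\sinh2sx|$. Each conjugated factor thus has norm at most $e^{2|s|x}$.

Expanding the ordered exponential gives $E=1+\int d\nu\,F\otimes F'$, with contractions $F,F'$ and a positive measure $\nu$ of total weight

$$|\nu|\le\exp\Big(\|k_{LR}\|_1\int_{-1/2}^{1/2}e^{4|s|x}ds\Big)-1 .$$

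Under (S4) this is at most one. Since $E$ is Hermitian,

$$E=(1-|\nu|)+\int d\nu\,\big[1+\tfrac12(F\otimes F'+\text{h.c.})\big].$$

Every contraction is a mixture of unitaries. For unitary $F,F'$, the bracket is positive semidefinite and diagonal in a product basis. So $E$ is separable. Because $e^{K_0/2}$ is a product operator, $e^K$ is separable too.

For the state (S1), take $k=B\Omega/T$ and $x=B/T$. This gives the second half of (4).

For a Gibbs state of (1), take $k=h/T$ and $x=2B/T$. Only one bond crosses the cut, so $\|k_{LR}\|_1\le B/T$. Condition (S4) then follows from $e^{4B/T}\le1+4\ln2$, which holds for $T\ge3.1B$.

**Real and ideal cycles.—** In the open configuration, the Ohmic generator equals the spin-gas generator with $\gamma=2\kappa B\coth(B/T)$. On a single spin,

$$\mathcal D^\dagger X=-\gamma X,\qquad\mathcal D^\dagger Y=-\gamma Y,\qquad\mathcal D^\dagger Z=-2\gamma(Z+m). \tag{S5}$$

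After time $t_r$, the single-spin channel differs from replacement by $\tau$ by three terms, one for each Pauli component. Their diamond norms are at most $e^{-\gamma t_r}$, $e^{-\gamma t_r}$ and $2e^{-2\gamma t_r}$. So after a rest, whatever the previous state, any $r$ spins satisfy

$$\|\rho_{(r)}-\tau^{\otimes r}\|_1\le4r\,e^{-\gamma t_r}. \tag{S6}$$

During a stroke of width at most $W$, Eq. (3) gives $\Gamma_\omega\le\kappa(T+W)$. Also $\sum_\omega L_{\alpha,\omega}^\dagger L_{\alpha,\omega}/\Gamma_\omega=1$, since $X_\alpha^2=1$. Hence

$$\|\mathcal D\rho\|_1\le4N\kappa(T+W)\|\rho\|_1. \tag{S7}$$

For the chain, $W\le4NB$. By Duhamel's formula, every stroke ends within

$$4Ne^{-\gamma t_r}+4N\kappa(T+4NB)\,t_s \tag{S8}$$

of the state (S1) in trace norm.

**Slow oscillation.—** As long as $h$ stays invertible, the positive and negative eigenvalues of $ih$ stay separated. The adiabatic theorem then gives

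$$\Omega\to h(-h^2)^{-1/2}\qquad(t_s\to\infty), \tag{S9}$$

with $h$ taken at the end of the stroke. The path in Result 1 qualifies, because $\det h=\prod_\alpha B_\alpha^2=B^{2N}$.

At $J=B$, put $\theta=\pi/(4N+2)$. The normalized eigenvectors of $h$ have components

$$\sqrt{\tfrac{2}{2N+1}}\;i^p\sin(2lp\theta),\qquad l=1,\dots,2N,$$

and the eigenvalues are $2iB\cos(2l\theta)$. Thus

$$\Omega_{pq}=\frac{i^{1+p-q}}{2N+1}\,[f(q-p)-f(p+q)],\qquad f(r)=\sum_{l=1}^{2N}\operatorname{sgn}(\cos2l\theta)\cos(2lr\theta).$$

Pairing $l$ with $2N+1-l$ shows that $f(r)=0$ for even $r$. For odd $r$,

$$f(r)=2\sum_{l=1}^N\cos(2lr\theta)=\frac{\sin(r\pi/2)}{\sin r\theta}-1 .$$

So $\Omega_{pq}$ vanishes for even $q-p$, and for odd $q-p$,

$$\Omega_{pq}=\frac1{2N+1}\Big[\frac1{\sin(q-p)\theta}-\frac{(-1)^p}{\sin(p+q)\theta}\Big]. \tag{S10}$$

A trace norm is at least the sum of any entries taken from distinct rows and columns. Take the mirror pairs $q=2N+1-p$ with $1\le p\le N$. The second terms of (S10) cancel because $N$ is even. Using $\sin y\le y$,

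$$\Lambda\ge\sum_{p=1}^N\Omega_{p,2N+1-p}\ge\frac2\pi\sum_{j=1}^N\frac1{2j-1}\ge\frac{\ln(2N+1)}\pi. \tag{S11}$$

In spin language, the corresponding witness is

$$\sum_{\alpha\le N/2}\big(Y_\alpha Z\cdots Z\,Y_{N+1-\alpha}-X_\alpha Z\cdots Z\,X_{N+1-\alpha}\big).$$

Its mean is at most one in states that are separable across the middle.

Next we bound $S$. For each odd $r<N$, the block $\Omega_{LR}$ has $r$ entries with $q-p=r$. In each, the first term of (S10) is at least $2/(\pi r)$. The first terms therefore have squared Hilbert–Schmidt norm at least $(2/\pi^2)\ln(N+1)$.

Throughout the block, $(p+q)\theta\in[\pi/4,3\pi/4]$. The $N^2/2$ second terms are thus each at most $\sqrt2/(2N+1)$ in modulus, and their Hilbert–Schmidt norm is at most $\frac12$. Hence

$$\sqrt S\ge\frac{\sqrt{2\ln(N+1)}}\pi-\frac12. \tag{S12}$$

Under (5), Eq. (S11) makes the limiting state violate (S2) strictly. By (S3) and (S12), its distance from the separable states tends to one as $N\to\infty$. At fixed $N$, the errors in (S9) and (S8) become arbitrarily small on choosing $t_s$, $\kappa$ and $t_r$ in that order. This proves the first two claims of Result 1.

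It remains to prove (6). Let $\Delta$ be the smallest modulus of an eigenvalue of $h$, and put $R(s)=(s-h)^{-1}$ for real $s$. Evaluating on eigenvectors shows that

$$h(-h^2)^{-1/2}=\frac1\pi\,\mathrm{p.v.}\!\int_{-\infty}^\infty R(s)\,ds .$$

For $s\neq0$, we have $R_{LR}=(s-h_{LL})^{-1}h_{LR}R_{RR}$. This block has rank at most one, so its trace norm equals its operator norm. That norm has three upper bounds:

- $1/\Delta$, because $\|R\|\le1/\Delta$;
- $1/(2|s|)$, because $R-\frac1{2s}=\frac1{2s}(s+h)(s-h)^{-1}$ and $(s+h)(s-h)^{-1}$ is orthogonal;
- $B/s^2$, from the product formula for $R_{LR}$.

Use these bounds on $|s|<\Delta/2$, on $\Delta/2<|s|<2B$ and on $|s|>2B$, respectively. Then

$$\Lambda\le\frac2\pi\Big[\frac12+\frac12\ln\frac{4B}\Delta+\frac12\Big],$$

which is (6).

The uniform critical chain has $\Delta=2B\sin\theta\ge2B/(2N+1)$. Together with (S11), this gives $\Lambda=\pi^{-1}\ln N+O(1)$ and completes Result 1.

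**Pulsed oscillation.—** Without noise, a closed pulse exchanges $c_{2\alpha}$ with $c_{2\alpha+1}$, and an open pulse exchanges $c_{2\alpha-1}$ with $c_{2\alpha}$, up to signs. Consider the pair $-Z_\alpha=ic_{2\alpha-1}c_{2\alpha}$. In each pulse its left member moves one place to the left and its right member one place to the right, until an end of the chain is reached.

Take a cut with $\ell/2\le n\le N-\ell/2$, and let $n-\ell/2<\alpha\le n$. The right member ends at $2\alpha+\ell-1$, which lies between $2n+1$ and $2N-1$. The left member ends in the left segment. Even if it reaches position 1 and turns back, it gets no further than $\ell\le2n$. The mirror argument covers $n<\alpha\le n+\ell/2$.

Thus $\ell$ disjoint pairs straddle the cut, and $\Lambda\ge\ell$. Each pair defines an operator $F=\pm ic_pc_q$ with $0<q-p\le2\ell-1$. We choose the sign so that the noiseless Heisenberg evolution $\mathcal U^\dagger$ maps $F$ to $-Z_\alpha$.

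Now include the noise. By (S5), each single-spin generator splits as $\mathcal D_0^\dagger+m\mathcal D_1^\dagger$, where

$$\mathcal D_0^\dagger F=\tfrac\gamma2(XFX+YFY-2F),\qquad \mathcal D_1^\dagger F=-\gamma\,1\otimes\operatorname{Tr}_{\rm spin}(ZF).$$

Both maps have norm at most $2\gamma$, and both annihilate operators that act trivially on that spin. Let $\Phi^\dagger$ and $\Phi_0^\dagger$ be the Heisenberg evolutions of the stroke with the full noise and with $\mathcal D_0$ alone. Both are contractions.

The map $\mathcal D_0^\dagger$ multiplies each Pauli string by a number. Each pulse mixes only disjoint pairs of adjacent Majorana operators. So under $\Phi_0^\dagger$ or $\mathcal U^\dagger$, the operator $F$ remains a Majorana bilinear at all times, with indices between $p-\ell+1$ and $q+\ell-1$. It acts on at most $2\ell$ spins.

Since $t_s\le\pi\ell/(4B)$, Duhamel's formula gives

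$$\|\Phi^\dagger F-\Phi_0^\dagger F\|\le\frac{\pi m\gamma\ell^2}B,\qquad\|\Phi_0^\dagger F-\mathcal U^\dagger F\|\le\frac{\pi\gamma\ell^2}B. \tag{S13}$$

The mean of a bilinear in $\tau^{\otimes N}$ is $m$ times its mean in the state with all spins down. In the latter state $\mathcal U^\dagger F=-Z_\alpha$ has mean one. Therefore

$$\operatorname{Tr}\big(\tau^{\otimes N}\Phi_0^\dagger F\big)\ge m\Big(1-\frac{\pi\gamma\ell^2}{B}\Big).$$

Combine this with the first inequality of (S13), and with (S6) for $r=2\ell$. At the end of every stroke,

$$\langle F\rangle\ge m\Big(1-\frac{2\pi\gamma\ell^2}B\Big)-8\ell e^{-\gamma t_r}.$$

Under (7), this is at least $m(1-\frac\pi8-\frac1{10})>m/2$. The $\ell$ pairs occupy distinct rows and columns of $G_{LR}$, so $\|G_{LR}\|_1>\ell m/2\ge1$. This violates (S2) and proves Result 2.

The smallest even $\ell\ge2/m$ is at most $4/m$, which gives the sufficient condition $\gamma\le m^2B/256$.

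**Upper bound on the concurrence.—** Let $D=2^N$ and $q=e^{-W/T}$. Let $g$ be the probability vector with $g_j\propto q^{j-1}$ for $j=1,\dots,D$. We show that the ordered spectrum $\lambda$ of $\rho(t)$ is always majorized by $g$. This is a continuous-time counterpart of Theorem 1 of Ref. [14]. Define

$$\phi(t)=\max_{0\le k\le D}\sum_{j\le k}(\lambda_j-g_j)\ \ge0 .$$

We must show that $\phi$ vanishes.

Suppose that $\phi>0$, with the maximum attained at $k$. Then $0<k<D$. The sums over $j\le k$ and over $j>k$ give $\lambda_1>g_k$ and $\lambda_D<g_{k+1}$, so $\lambda_D<q\lambda_1$. This is impossible for a Gibbs state of width at most $W$. Hence $\phi(0)=0$.

The function $\phi$ is Lipschitz. Consider a time at which $\phi>0$ and both $\phi$ and $\rho$ are differentiable. Comparing the maximizer $k$ with $k\pm1$ gives $\lambda_k\ge g_k$ and $\lambda_{k+1}\le g_{k+1}$. Thus

$$\lambda_{k+1}\le q\lambda_k .$$

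Let $P$ project onto the top $k$ eigenvectors at this time, and let $\bar P=1-P$. The function $\operatorname{Tr}P\rho(t')-\sum_{j\le k}g_j$ touches $\phi(t')$ from below, so $\dot\phi=\operatorname{Tr}P\dot\rho$. The commutator term vanishes because $P$ commutes with $\rho$. The dissipator gives

$$\dot\phi\le2\sum_\mu\big(\lambda_{k+1}\|PL_\mu\bar P\|_2^2-\lambda_k\|\bar PL_\mu P\|_2^2\big). \tag{S14}$$

By (3), $L_{\alpha,-\omega}=e^{-\omega/2T}L_{\alpha,\omega}^\dagger$, and all frequencies satisfy $|\omega|\le W$. Relabelling $\omega\to-\omega$ yields

$$\sum_\mu\|PL_\mu\bar P\|_2^2\le q^{-1}\sum_\mu\|\bar PL_\mu P\|_2^2 .$$

So $\dot\phi\le0$ almost everywhere on the set where $\phi>0$, and $\phi$ vanishes identically. Only detailed balance was used, so the bound also holds for other couplings and spectral densities.

A rank-$r$ projector on spins 1 and 2 has rank $rD/4$ on the whole molecule. Its expectation is thus at most $\sum_{j\le rD/4}g_j$. The spectrum of the reduced state is therefore majorized by

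$$\frac{(1,Q,Q^2,Q^3)}{(1+Q)(1+Q^2)},\qquad Q=q^{D/4}. \tag{S15}$$

Facts 2 and 3 now give (8).

For the static bound, note that a Gibbs state has $\lambda_D\ge q\lambda_1$. Unitaries and partial traces preserve this bound on the ratio of extreme eigenvalues, so the pair has $\mu_4\ge q\mu_1$. Then

$$\mu_1-\mu_3-2\sqrt{\mu_2\mu_4}\le(1-3q)\mu_1,\qquad\mu_1\le\frac1{1+3q}.$$

This gives the static bound stated above (9). An antiferromagnetic Heisenberg pair with singlet–triplet splitting $W$ attains it.

**The optimal oscillation.—** Let $|x_1\rangle,\dots,|x_D\rangle$ be the joint eigenbasis of all the $X_\alpha$, in any order. Fix a small $\delta>0$ and put $\omega=W-(D-2)\delta$. For $k=1,\dots,D-1$, define a resting configuration $H_k$ with energies

$$\epsilon_j=j\delta\quad(j\le k),\qquad\epsilon_j=\omega+(j-1)\delta\quad(j>k).$$

Levels $k$ and $k+1$ have the eigenvectors $(|x_k\rangle\pm|x_{k+1}\rangle)/\sqrt2$. Every other level $j$ has the eigenvector $|x_j\rangle$. The spectrum is nondegenerate, its width is $W$, and $\epsilon_{k+1}-\epsilon_k=\omega$.

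In this eigenbasis, the only possible off-diagonal element of $X_\alpha$ connects $k$ and $k+1$. It has modulus one for each spin on which $x_k$ and $x_{k+1}$ differ. The baths therefore drive this one transition and no other.

All coherences decay. Those involving $k$ or $k+1$ decay through the transition. The others decay through the $\omega=0$ terms of (3), because any two states $|x_j\rangle$ differ on some spin.

A long rest at $H_k$ thus dephases the state and applies a stochastic matrix $M_k$. This matrix redistributes $p_k+p_{k+1}$ in the ratio $1:e^{-\omega/T}$ and leaves the other populations unchanged. Every $M_k$ fixes the distribution $g'_j\propto e^{-(j-1)\omega/T}$.

Add a final configuration $H_D$ with the same energies as $H_{D-1}$. Its level $j=(a-1)D/4+b$ has the eigenvector $|\varphi_a\rangle\otimes|b\rangle$. Here the $|\varphi_a\rangle$, $a=1,\dots,4$, form the basis of spins 1 and 2 that attains the maximum in Fact 3. The $|b\rangle$ form any basis of the remaining spins.

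Join $H_1,\dots,H_D$ by a smooth one-parameter path. To do so, interpolate the ordered energies and move the eigenbasis along any smooth path of unitaries. No levels cross, and the width remains $W$. The molecule traverses this path forwards and backwards. It rests for a time $t_r$ at each of $H_1,\dots,H_{D-1}$, and it does not rest at $H_D$.

Start the cycle halfway through the rest at $H_1$, and let $t_s$ be the total time spent moving. Choose $t_s$ large, then $\kappa$ small, then $\kappa t_r$ large. By the adiabatic theorem and (S7), the cycle map $\Psi$ comes within any prescribed $\varepsilon$, in induced trace norm, of a map $\Psi_0$. The map $\Psi_0$ dephases and then applies

$$M_1M_2\cdots M_{D-1}\,M_{D-1}\cdots M_2M_1 .$$

Every entry of this matrix is positive. A level can climb to any higher level in the forward sweep, descend to any lower level in the backward sweep, or stay. So $\Psi_0$ contracts differences of states by a factor $1-\zeta$, where $\zeta>0$ does not depend on $\varepsilon$.

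For $\varepsilon<\zeta$, the map $\Psi$ is also a strict contraction. It has a unique attracting fixed point $\rho_*$. If $\rho_{g'}$ is the diagonal state with populations $g'$, then

$$\|\rho_*-\rho_{g'}\|_1\le\varepsilon+(1-\zeta)\|\rho_*-\rho_{g'}\|_1,$$

so $\|\rho_*-\rho_{g'}\|_1\le\varepsilon/\zeta$.

As the errors tend to zero, the molecule on this cycle arrives at $H_D$ with populations $g'$. Spins 1 and 2 are then diagonal in the basis $|\varphi_a\rangle$. Their weights are those of (S15), with $W$ replaced by $\omega$. Concurrence is continuous, so letting $\delta\to0$ completes the proof of Result 3.
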